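# Vanishing Fluctuations of the Lovász Number of a Dense Random Graph: Delocalization and Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the fluctuations of the Lovász number $\vartheta(G)$ of the random graph $G\sim G(n,1/2)$. This quantity is asymptotic to $\sqrt n$ and is known to be concentrated in an interval of polylogarithmic length. We prove that its fluctuations tend to zero at a polynomial rate. For an absolute constant $c>0$, its variance is at most $n^{-c}$, and it lies within $n^{-c}$ of its mean with probability at least $1-\exp(-n^c)$. The main step is a delocalization theorem for the exact optimizers of the semidefinite program. Every optimizer has a nearly constant diagonal, and its off-diagonal entries are polynomially small outside a set of rows of negligible weight.

## 1. Introduction and motivation

The Lovász number $\vartheta(G)$ is the basic semidefinite relaxation of the independence number of a graph. It was introduced in [14] as a bound on the Shannon capacity. On a random graph it is the value of a matrix optimization problem in which a Bernoulli pattern of entries is forced to vanish. As for any such statistic, one wants to know both its location and the size of its fluctuations.

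For $G(n,1/2)$ the location is understood to first order. Juhász [12] showed that $\vartheta$ has order $\sqrt n$, and Potechin and Xu [17] recently proved that $\vartheta=(1+o(1))\sqrt n$.

Less is known about the fluctuations. Coja-Oghlan [7] used Talagrand's inequality to confine $\vartheta$ to an interval of length about $n^{1/4}$. He also obtained intervals of constant length for complements of sufficiently sparse random graphs. Arora and Bhaskara [2] reduced the length for $G(n,1/2)$ to a power of $\log n$, which is the best bound we have found in the literature. These results leave open whether the fluctuations are bounded in the dense case, and whether they vanish.

We show that they vanish. In the normalization used below, changing the status of a pair $e$ changes $\vartheta$ by at most a constant times $n^{-1/2}|X_eU_e|$, where $X$ is a primal optimizer and $U$ is a dual optimizer. Both matrices have Frobenius norm about $\sqrt n$. This still allows $n$ entries of order one, which would produce fluctuations of order one. Feasible matrices can have such entries, so optimality must be used to exclude them. Our contributions are the following.

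1. We prove that $\operatorname{Var}\vartheta(G(n,1/2))\le n^{-c}$, together with a stretched exponential tail bound at the scale $n^{-c}$.
2. We prove a delocalization theorem that holds for every exact optimizer. It requires neither uniqueness nor nondegeneracy of the optimizer.
3. We give a method for bounding the entries of the solution of a randomly penalized convex matrix program. It uses resolvent identities, symmetry and Gaussian concentration, and does not require solving a limiting equation.

We use the following notation.

- A graph on $[n]$ is identified with its edge set, and $\bar G$ is its complement. For a pair $e=\{i,j\}$ we write $X_e=X_{ij}$.
- $\|\cdot\|$, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ denote the operator norm, the Frobenius norm and the inner product. The Euclidean norm is $|\cdot|$.
- $X_T$ is the principal submatrix on $T\subset[n]$, and $X=X_+-X_-$ is the decomposition into positive and negative parts.
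- $u=n^{-1/2}(1,\dots,1)^T$ and $J=nuu^T$.
- $C$ is an absolute constant that may change from line to line, and $a\lesssim a'$ means $a\le Ca'$. Throughout, $n$ is sufficiently large.

Section 2 states the results and proves the preliminary bounds. Section 3 gives an application to testing. The main proofs are in Section 4, and Section 5 collects general tools.

## 2. Main theoretical results

We first describe the semidefinite program and fix the parameters. We then establish bounds for all feasible matrices and state the two theorems.

### 2.1. Model description

Let $\mathcal K(G)$ be the cone of positive semidefinite $n\times n$ matrices $X$ with $X_e=0$ for all $e\in G$. By [14],

$$
\begin{aligned}
\vartheta(G)&=\max\{u^TXu:\ X\in\mathcal K(G),\ \operatorname{tr}X=n\}\\
&=\min\{r>0:\ rU\succeq J\text{ for some }U\in\mathcal K(\bar G)\text{ with unit diagonal}\},
\end{aligned}
$$

and $\vartheta(G)\vartheta(\bar G)\ge n$. A maximizer $X$ is called a *primal optimizer*, and a minimizing $U$ is called a *dual optimizer*. We put $\theta=\vartheta(G)/\sqrt n$ and $\bar\theta=\mathbb E\theta$, where $G\sim G(n,1/2)$.

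We need three deterministic facts. First, let $X$ be a primal optimizer for $G$ and $U'$ a dual optimizer for another graph $G'$. Then $\vartheta(G')\langle U',X\rangle\ge\langle J,X\rangle=n\vartheta(G)$, so

$$
\vartheta(G)-\vartheta(G')\le\frac{2\vartheta(G')}{n}\sum_{e\in G\triangle G'}|X_eU'_e|.\tag{2.1}
$$

Second, $\mathcal K(G)$ is invariant under congruence by diagonal matrices. Differentiating $\langle J,X\rangle/\operatorname{tr}X$ along these congruences gives $\sum_jX_{vj}=\vartheta(G)X_{vv}$. Write $X_{ij}=\langle z_i,z_j\rangle$, and let $z_0$ be the unit vector in the direction of $\sum_vz_v$. Then

$$
\langle z_v,z_0\rangle=\sqrt{\vartheta(G)/n}\;X_{vv},\qquad\text{and hence}\qquad X_{vv}\le n/\vartheta(G).\tag{2.2}
$$

Third, let $X,X'$ be primal optimizers for $G,G'$, and let $a\in\mathbb R^n$. Following Lovász's tensor product argument [14], apply Cauchy–Schwarz to $\sum_va_vz_v\otimes z_v'$ and $z_0\otimes z_0'$. This gives

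$$
\frac{\vartheta(G)\vartheta(G')}{n}\Big(\frac1n\sum_va_vX_{vv}X'_{vv}\Big)^2\le\frac1n\sum_{i,j}a_ia_jX_{ij}X'_{ij}.\tag{2.3}
$$

An off-diagonal term on the right vanishes unless $\{i,j\}$ is a non-edge of both graphs.

### 2.2. Definitions and parameters

Let $b>0$ be a sufficiently small absolute constant, and set

$$
\ell=n^b,\qquad\kappa=\ell^{200},\qquad\varepsilon=\kappa^{-200}.
$$

We write $a\lesssim_\varepsilon a'$ if $a\le\varepsilon^{-C}a'$ with $C$ independent of $b$. Only finitely many such constants occur. We may therefore choose $b$ so that all these factors are at most $n^{1/100}$.

An event holds *with high probability* (w.h.p.) if its complement has probability $O(\exp(-\ell^{1/3}))$. All random variables that we integrate are bounded by a fixed power of $n$, so such exceptional events contribute negligibly to expectations.

**Definition 2.1.** A graph $G$ is *tame* if, for both $G'=G$ and $G'=\bar G$, we have $\vartheta(G')\le3\sqrt n$ and

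$$
\|X_T\|_F^2\le\ell\sum_{v\in T}(1+X_{vv}^2)\tag{2.4}
$$

for every $T\subset[n]$ and every $X\in\mathcal K(G')$ with $\operatorname{tr}X\le n$.

### 2.3. Lemmas on feasible matrices

For $T=[n]$ and bounded diagonal, a sharper form of (2.4) was proved by Chen and Zhang [6, Theorem 3.1]. We need all subsets at once, and we give a direct proof.

**Lemma 2.1.** *The random graph $G$ is tame w.h.p.*

*Proof.* We have $\vartheta(G),\vartheta(\bar G)\le1+\|S\|$, where $S$ is the $\pm1$ adjacency matrix with zero diagonal. By [10, 1], $\|S\|\le2.5\sqrt n$ outside an event of exponentially small probability. It remains to prove (2.4).

*Discretization.* Fix $T$ with $|T|=k$ and a dyadic $\delta\in[1/n,1]$. Consider $k$ vectors of norm at most one. By the Johnson–Lindenstrauss lemma [11], they can be mapped to dimension $O(\delta^{-2}\log n)$ with all inner products changed by at most $\delta/8$. Rounding the coordinates to $n^{-5}\mathbb Z$ keeps the total error below $\delta/4$.

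There are at most $\exp(Ck\delta^{-2}\log^2n)$ rounded configurations. To each of them associate the set $D$ of pairs whose inner product exceeds $\delta/2$ in absolute value. If the original Gram matrix vanishes on $G'$, then $D\cap G'=\emptyset$. Moreover, $D$ contains every pair whose original inner product is at least $\delta$ in absolute value.

*Union bound.* A fixed $D$ is disjoint from $G$ or from $\bar G$ with probability at most $2^{1-|D|}$. Sum over $T$, $\delta$ and the configurations with $|D|\ge\ell^{1/2}k\delta^{-2}$. It follows that w.h.p. every Gram matrix as above has at most $\ell^{1/2}k\delta^{-2}$ pairs with entry at least $\delta$ in absolute value. Summing over $\delta$, its squared Frobenius norm is $O(\ell^{1/2}k\log n)$.

For general $X$, split $T$ into $O(\log n)$ classes $T_j$ on which $\max(1,X_{vv})$ varies by a factor of at most two. Since $\|X_T\|_F=\|\sum_{v\in T}z_vz_v^T\|_F$, we have $\|X_T\|_F\le\sum_j\|X_{T_j}\|_F$. Rescaling each class and using Cauchy–Schwarz gives (2.4) with $C\ell^{1/2}\log^2n$ in place of $\ell$. ∎

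The next lemma is in the spirit of [2], where concentration is derived from bounds on the lengths of the optimal vectors.

**Lemma 2.2.** *If $G$ is tame, then $1/3\le\theta\le3$, and all primal and dual optimizers satisfy*

$$
\|U\|_F^2\le2\ell n,\qquad\sum_{v\in T}X_{vv}\lesssim\sqrt{\ell n|T|},\qquad\sum_vX_{vv}^2\le\tfrac12\ell^2n,\qquad\|X\|_F^2\le\ell^3n.
$$

*Moreover, $1\le\bar\theta\le4$, and $|\vartheta(G)-\mathbb E\vartheta(G)|\lesssim\ell^2$ w.h.p.*

*Proof.* The bounds on $\theta$ and $\bar\theta$ follow from $\vartheta(G)\vartheta(\bar G)\ge n$ and Lemma 2.1. The bound on $U$ is (2.4).

Let $T$ consist of vertices with $z_v\ne0$. By (2.2), and by (2.4) applied to the Gram matrix of the vectors $z_v/|z_v|$,

$$
\frac{\vartheta(G)}n\sum_{v\in T}X_{vv}=\sum_{v\in T}\Big\langle\frac{z_v}{|z_v|},z_0\Big\rangle^2\le\sqrt{2\ell|T|}.
$$

Hence the $k$th largest diagonal entry is $O(\sqrt{\ell n/k})$. This gives the third bound, and (2.4) then gives the fourth.

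Finally, take two families of tame graphs, each of probability at least $e^{-\ell}$. Apply Lemma 5.1 with weights $|X_e|$ on the first family and zero on the second. Since $|U'_e|\le1$, inequality (2.1) gives a pair with $\vartheta(G)-\vartheta(G')\lesssim\ell^2$. Lemma 5.2 gives concentration about a median, and hence about the mean. ∎

### 2.4. Delocalization of the optimizers

**Theorem 2.1 (Delocalization).** *W.h.p., every primal optimizer $X$ of $G\sim G(n,1/2)$ admits a set $T\subset[n]$ with $|T|\le n\ell^{-99}$ such that*

$$
\max_{i,j\notin T,\ i\ne j}|X_{ij}|\le\frac1\kappa,\qquad\sum_{i\in T}\sum_{j=1}^nX_{ij}^2\le\frac{2n}{\ell},\qquad\sum_v(X_{vv}-1)^2\le\frac{2n}{\ell^6}.
$$

Since $\|X\|_F^2\ge n$, the rows in $T$ carry a polynomially small fraction of the squared norm.

### 2.5. Concentration of the Lovász number

**Theorem 2.2 (Vanishing fluctuations).** *There is an absolute constant $c>0$ such that, for $G\sim G(n,1/2)$ and all large $n$,*

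$$
\operatorname{Var}\vartheta(G)\le n^{-c},\qquad\mathbb P\big(|\vartheta(G)-\mathbb E\vartheta(G)|>n^{-c}\big)\le\exp(-n^c).
$$

**Remark 2.1.** Our constant $c$ is very small, and we do not determine the exact order of the variance. The edge density fluctuates by order $1/n$, which heuristically suggests a variance of order $1/n$. The proof uses that $G$ and $\bar G$ have the same law, and we make no claim for other edge probabilities.

**Remark 2.2.** As an intermediate step we obtain $\mathbb E\vartheta(G)=\sqrt n+O(n^{1/2-c})$, a quantitative form of the theorem of Potechin and Xu [17]. Their proof constructs a dual solution from graph matrices. We do not use that construction.

## 3. Testing for a large independent set

Feige and Krauthgamer [9] used $\vartheta$ to find and certify a planted clique. Theorem 2.2 shows that a test based on $\vartheta$ can be calibrated to vanishing additive error with a single simulated graph.

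Consider $H_0:G\sim G(n,1/2)$ against the alternative that $G$ is any graph with an independent set of size $k$. Draw an independent $G'\sim G(n,1/2)$, and reject when $\vartheta(G)>\vartheta(G')+2n^{-c}$.

**Corollary 3.1.** *If $k>\mathbb E\vartheta(G')+3n^{-c}$, then both error probabilities are at most $2\exp(-n^c)$.*

*Proof.* Under $H_0$, apply Theorem 2.2 to both graphs. Under the alternative, use $\vartheta(G)\ge k$ and apply the theorem to $G'$. ∎

## 4. Proof of main theorems

The central result says that a nearly optimal matrix cannot be correlated with any perfect matching. We write $A_M$ for the adjacency matrix of a matching $M$.

**Proposition 4.1.** *Let $n$ be even. Then $\bar\theta=1+O(\kappa^{-94})$. Moreover, w.h.p.,*

$$
|\langle A_M,X\rangle|\lesssim n/\kappa^2
$$

*for every perfect matching $M$ of $[n]$ and every $X\in\mathcal K(G)$ satisfying*

$$
\operatorname{tr}X\le n+1,\qquad u^TXu\ge\vartheta(G)-2,\qquad\|X\|_F^2\le\kappa n.\tag{4.1}
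$$

### 4.1. The proof of Proposition 4.1

Let $g=(g_e)$ consist of independent standard Gaussian variables, and realize $G$ as $\{e:g_e>0\}$. Fix a perfect matching $M$, write $A=A_M$, and fix a sign $\sigma$. Pairs outside $M$ are called *cross pairs*. A *block* consists of the four cross pairs joining two given members of $M$.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define $\psi$ by $\psi''(x)=8\chi(-2x)$ and $\psi=0$ on $[0,\infty)$. Then $\psi$ is convex and nonnegative, $\psi'''$ is bounded, and $\psi(x)\ge x^2-1$ for $x\le0$.

Put $t=\varepsilon\kappa^3$, and define on symmetric matrices

$$
\Phi(X)=-\sqrt n\,u^TXu+\frac{(\operatorname{tr}X)^2}{2n}-\sigma t\langle A,X\rangle+\frac\varepsilon2\|X\|_F^2+\operatorname{tr}\psi(X/\varepsilon).
$$

For a vector $s$ indexed by the cross pairs, with entries in $[0,\varepsilon^{-2}]$, let

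$$
V(s)=\max_X\Big\{-\Phi(X)-\sum_es_eX_e^2\Big\},
$$

and let $X(s)$ be the maximizer. We have $\nabla^2\Phi\succeq\varepsilon I$ and $\|\nabla\Phi(0)\|_F\le2\sqrt n$. Thus $X(s)$ is unique and smooth in $s$, and $\|X(s)\|_F\le2\sqrt n/\varepsilon$. By Lemma 5.4, $\nabla^3\Phi$ has norm $O(\varepsilon^{-3})$ as a trilinear form.

The random penalty is $s_e(g)=\varepsilon^{-2}\chi(g_e/\varepsilon^2)$, which vanishes on non-edges. Write

$$
\hat X=X(s(g)),\qquad V_M=V(s(g)),\qquad\Psi=\operatorname{tr}\psi(\hat X/\varepsilon)+\sum_es_e(g)\hat X_e^2.
$$

The permutations preserving $M$ act transitively on the vertices, on $M$, and on the cross pairs. Hence there are numbers $d,y,\lambda$, independent of $M$, such that

$$
\mathbb E\hat X_{vv}=d,\qquad\mathbb E\hat X_e=y\quad(e\in M),\qquad\mathbb E\hat Xu=\lambda u.
$$

The proof has four steps.

- **S1.** The value $V_M$ is close to $n\theta^2/2$, up to the contribution of the term $\sigma t\langle A,X\rangle$.
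- **S2.** W.h.p., $|\hat X_e|\lesssim_\varepsilon n^{-1/2}$ for all cross pairs.
- **S3.** The fourth moments of these entries obey a bound with no power of $\varepsilon^{-1}$, and $V_M$ concentrates uniformly in $M$.
- **S4.** We have $|y|\lesssim\kappa^{-2}$.

#### 4.1.1. Proof of S1

Suppose that $G$ is tame and that $X\in\mathcal K(G)$ satisfies (4.1). Evaluating the objective at $\theta X$ gives

$$
V_M\ge\tfrac12n\theta^2+\sigma t\theta\langle A,X\rangle-C\varepsilon\kappa n.\tag{4.2}
$$

Apply this to the primal optimizer of least Frobenius norm. This choice commutes with relabelling the vertices, so Lemma 2.2 and exchangeability give $\mathbb E|\langle A,X\rangle|\lesssim\sqrt{\ell^3n}$. Therefore

$$
\mathbb EV_M\ge\tfrac12n\bar\theta^2-C\varepsilon\kappa n.\tag{4.3}
$$

For an upper bound, let $U$ be the dual optimizer of least Frobenius norm. Call an edge of $G$ *soft* if it lies in $M$ or has $g_e<\varepsilon^2$, and *hard* otherwise. Put $\omega^2=\sum_{e\text{ soft}}U_e^2$. Given $G$, each edge has $g_e<\varepsilon^2$ with probability at most $\varepsilon^2$. Together with exchangeability, this gives $\mathbb E\omega^2\lesssim\varepsilon^2\ell n+\ell$. By the definition of $\Psi$,

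$$
\|\hat X_-\|_F^2\le\varepsilon^2(n+\Psi),\qquad\sum_{e\text{ hard}}\hat X_e^2\le\varepsilon^2\Psi.\tag{4.4}
$$

For tame $G$, the matrix $\theta U-J/\sqrt n$ is positive semidefinite and has Frobenius norm $O(\sqrt{\ell n})$. Pairing it with $\hat X$ yields

$$
\sqrt n\,u^T\hat Xu\le\theta\operatorname{tr}\hat X+C\varepsilon\sqrt{\ell n(n+\Psi)}+C\omega\|\hat X\|_F.
$$

Substituting into the objective and using Young's inequality, we obtain

$$
V_M\le\tfrac12n\theta^2+\sigma t\langle A,\hat X\rangle-\tfrac\varepsilon4\|\hat X\|_F^2-\tfrac12\Psi+C\varepsilon\ell n+C\omega^2/\varepsilon.
$$

By Lemma 2.2, $\operatorname{Var}\vartheta\lesssim\ell^4$. Taking expectations therefore gives

$$
\mathbb EV_M\le\tfrac12n\bar\theta^2+tn|y|-\tfrac\varepsilon4\mathbb E\|\hat X\|_F^2-\tfrac12\mathbb E\Psi+C\varepsilon\kappa n.\tag{4.5}
$$

Each of $nd^2$, $ny^2$ and $\lambda^2$ is at most $\mathbb E\|\hat X\|_F^2$. Comparing (4.3) with (4.5), we conclude that

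$$
nd^2+ny^2+\lambda^2+\mathbb E\|\hat X\|_F^2\lesssim\kappa^6n,\qquad\mathbb E\Psi\le n.\tag{4.6}
$$

Finally, dropping the penalties gives $\mathbb EV_M\le\sqrt n\lambda-nd^2/2+tn|y|$. By (4.3), $\lambda/\sqrt n\ge(d^2+\bar\theta^2)/2-C\varepsilon\kappa^6$. In particular,

$$
\lambda^2\ge n/9,\qquad\lambda^2\ge n\bar\theta^2d^2-C\varepsilon\kappa^9n.\tag{4.7}
$$

#### 4.1.2. Proof of S2

For a cross pair $e$, let $E_e$ be the symmetric matrix with the entry $1/\sqrt2$ in the two positions of $e$ and zeros elsewhere. Put

$$
x_e=\langle E_e,X(s)\rangle,\qquad R=\Big(\nabla^2\Phi(X(s))+\sum_es_eE_e\otimes E_e\Big)^{-1},\qquad R_{ef}=\langle E_e,RE_f\rangle.
$$

Then $\|R\|\le1/\varepsilon$ and $\partial X/\partial s_h=-x_hRE_h$. Let $\alpha(s)=\max_e|x_e|$, and let $\beta(s)$ be the maximum of $|R_{ef}|$ over $e,f$ in different blocks. We prove that w.h.p.

$$
\alpha(s(g))\lesssim_\varepsilon n^{-1/2},\qquad\beta(s(g))\lesssim_\varepsilon n^{-1/3}.\tag{4.8}
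$$

As in proofs of local semicircle laws [8], we combine a self-improving estimate with a continuity argument.

*Perturbation identities.* Take two vectors $s,s'$, mark quantities at $s'$ by a prime, and put $D=\sum_h(s_h-s'_h)E_h\otimes E_h$. The first order conditions, strong convexity and Taylor's formula give

$$
\|X-X'\|_F\lesssim_\varepsilon\|DX'\|_F,\qquad\|X-X'+R'DX\|_F\lesssim_\varepsilon\|X-X'\|_F^2.\tag{4.9}
$$

With $\Xi=\nabla^2\Phi(X)-\nabla^2\Phi(X')$, the resolvent identity reads

$$
R-R'=-R(D+\Xi)R'=-R'(D+\Xi)R,\qquad\|\Xi\|\lesssim_\varepsilon\|X-X'\|_F.\tag{4.10}
$$

Fix distinct blocks $I_1,I_2$, and set

$$
\mu(s)=\max_{e\in I_1\cup I_2}|x_e|,\qquad\nu(s)=\max_{e\in I_1,\,f\in I_2}|R_{ef}|.
$$

If $s-s'$ is supported on $I_1\cup I_2$, then

$$
\mu(s)\lesssim_\varepsilon\mu(s'),\qquad\nu(s)\lesssim_\varepsilon\mu(s')+\nu(s').\tag{4.11}
$$

The first bound follows from (4.9). For the second, change one block at a time. Use the first form of (4.10) when changing $I_1$, and the second form when changing $I_2$.

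If instead $|s-s'|\le\varepsilon^{-6}$, then

$$
\alpha(s)\lesssim_\varepsilon\alpha(s'),\qquad\beta(s)\lesssim_\varepsilon\alpha(s')+\beta(s').\tag{4.12}
$$

Again the first bound follows from (4.9). For the second, first change the coordinates outside $I_1\cup I_2$. For this change $\|DR'E_f\|_F\lesssim_\varepsilon\beta(s')$ when $f\in I_2$, so (4.10) bounds $\nu$ as required. Then change the remaining coordinates and use (4.11).

*Bounds from symmetry.* Define

$$
\Gamma(s)=\mu(s)^2+\nu(s)^2+\sum_{e\in I_1\cup I_2}\sum_hR_{eh}^2x_h^2+\sum_{e\in I_1,\,f\in I_2}\sum_hR_{eh}^2R_{fh}^2.
$$

For every $s$, and for every fixed $e$ in the second inequality,

$$
\sum_e\Big(x_e^2+\sum_hR_{eh}^2x_h^2\Big)\lesssim_\varepsilon n,\qquad\sum_f\Big(R_{ef}^2+\sum_hR_{eh}^2R_{fh}^2\Big)\lesssim_\varepsilon1.
$$

The symmetry group of $M$ is transitive on the $n(n-2)/2$ cross pairs. If $f$ is not in the block of $e$, its orbit under the stabilizer of $e$ has at least $n-4$ elements. Hence $\mathbb E\Gamma(\tau s(g))\lesssim_\varepsilon1/n$ for every $\tau\in[0,1]$.

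Apply Markov's inequality, and then Lemma 5.3(i) with $r=1/\varepsilon$. The map $g\mapsto s(g)$ is $C\varepsilon^{-4}$-Lipschitz. A union bound therefore shows that the following holds w.h.p. For every pair of distinct blocks and every $\tau\in\{0,1/n,\dots,1\}$, there is $s'$ with

$$
|s'-\tau s(g)|\le\varepsilon^{-6},\qquad\Gamma(s')\lesssim_\varepsilon1/n.\tag{4.13}
$$

We work on this event.

*Self-improvement.* Let $s=\tau s(g)$ for a grid point $\tau$, and assume

$$
\alpha(s)\le n^{-1/3},\qquad\beta(s)\le n^{-1/6}.\tag{4.14}
$$

Fix $I_1,I_2$, and take $s'$ from (4.13). By (4.12), $\alpha(s')\lesssim_\varepsilon n^{-1/3}$ and $\beta(s')\lesssim_\varepsilon n^{-1/6}$. Let $s''$ agree with $s'$ on $I_1\cup I_2$ and with $s$ elsewhere. Put $\delta=s''-s'$, and let $D,\Xi$ refer to this change. Then $\|X''-X'\|_F\lesssim_\varepsilon n^{-1/3}$.

For $e\in I_1\cup I_2$, (4.9) gives

$$
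|x''_e|\lesssim_\varepsilon|x'_e|+\Big|\sum_hR'_{eh}\delta_hx'_h\Big|+\Big|\sum_hR'_{eh}\delta_h(x''_h-x'_h)\Big|+n^{-2/3}\lesssim_\varepsilon n^{-1/2}.
$$

Indeed, the first sum is at most $|\delta|\Gamma(s')^{1/2}$. The second is at most $\beta(s')|\delta|\,\|X''-X'\|_F$, because $\delta$ vanishes on the block of $e$.

For $e\in I_1$ and $f\in I_2$, iterating (4.10) gives

$$
R''_{ef}=R'_{ef}-\sum_hR'_{eh}\delta_hR'_{hf}-\langle R'E_e,\Xi R'E_f\rangle+\big\langle(D+\Xi)R'E_e,\;R''(D+\Xi)R'E_f\big\rangle.
$$

In absolute value, the first two terms are $\lesssim_\varepsilon n^{-1/2}$ by (4.13). The last two are $\lesssim_\varepsilon n^{-1/3}$, since $\|\Xi\|\lesssim_\varepsilon n^{-1/3}$ and $\|DR'E_e\|_F+\|DR'E_f\|_F\lesssim_\varepsilon n^{-1/6}$. Now pass from $s''$ to $s$ by (4.11). As the blocks were arbitrary, (4.14) implies

$$
\alpha(s)\lesssim_\varepsilon n^{-1/2},\qquad\beta(s)\lesssim_\varepsilon n^{-1/3}.\tag{4.15}
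$$

At $\tau=0$ the quantity $\Gamma$ is deterministic and equals its mean, so (4.15) holds. If (4.15) holds at one grid point, then (4.12) gives (4.14) at the next, and hence (4.15) again. The constants do not accumulate, because (4.14) contains none. This proves (4.8).

#### 4.1.3. Proof of S3

*Linear statistics.* If $B$ is deterministic and $\|B\|_F\le1$, the gradient of $\langle B,\hat X\rangle$ in $g$ has norm $\lesssim_\varepsilon\alpha(s(g))$. By (4.8) and the Poincaré inequality,

$$
\operatorname{Var}\langle B,\hat X\rangle\lesssim_\varepsilon1/n.\tag{4.16}
$$

*Fourth moments.* We claim that for every cross pair $e$,

$$
\mathbb E\hat X_e^4\lesssim\kappa^{12}/n^2.\tag{4.17}
$$

Let $I_1$ be the block of $e$. Freeze its four coordinates at a corner of $[0,\varepsilon^{-2}]^4$, and regard $x_e$ as a function $F$ of the remaining Gaussian variables. Each corner occurs with probability at least $3^{-4}$. So (4.8) still holds w.h.p. after freezing, and (4.6) with symmetry gives $\mathbb EF^2\lesssim\kappa^6/n$.

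The derivatives of $X(s)$ in a direction $\delta$, with $D=\sum_h\delta_hE_h\otimes E_h$, are

$$
\dot X=-RDX,\qquad\ddot X=-2RD\dot X-R\,\nabla^3\Phi[\dot X,\dot X,\cdot\,].
$$

If $\delta$ vanishes on $I_1$, it follows that $|\dot x_e|\lesssim_\varepsilon\alpha|\delta|$ and $|\ddot x_e|\lesssim_\varepsilon(\alpha\beta+\alpha^2)|\delta|^2$. Also $|\partial x_e/\partial s_h|\le\alpha\beta$ for $h\notin I_1$. By the chain rule, w.h.p.

$$
|\nabla F|\lesssim_\varepsilon n^{-1/2},\qquad\|\nabla^2F\|\lesssim_\varepsilon n^{-5/6}.
$$

Lemma 5.3(iii) now gives $\mathbb EF^4\lesssim\kappa^{12}n^{-2}+\varepsilon^{-C}n^{-8/3}\lesssim\kappa^{12}n^{-2}$.

To treat values between the corners, vary one coordinate $s_h$, $h\in I_1$, and let primes refer to $s_h=0$. By (4.9) and (4.12),

$$
\|X-X'+s_hx_hR'E_h\|_F\lesssim_\varepsilon\alpha(s(g))^2.
$$

The scalar $s_hx_h$ is monotone in $s_h$. Indeed, $\partial x_h/\partial s_h=-R_{hh}x_h$, so $x_h$ does not change sign. Moreover, $\partial(s_hx_h)/\partial s_h=(1-s_hR_{hh})x_h$, and $s_hR_{hh}\le1$ because $R^{-1}\succeq s_hE_h\otimes E_h$.

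Thus $X$ stays within $\varepsilon^{-C}\alpha(s(g))^2$ of the segment joining its two endpoint values. Applying this to the four coordinates in turn, $|x_e|$ exceeds its maximum over the sixteen corners by at most $\varepsilon^{-C}\alpha(s(g))^2$. This proves (4.17).

*Uniform concentration of the value.* If $\alpha(s')\lesssim_\varepsilon n^{-1/2}$, strong convexity gives, for every $s$,

$$
|V(s)-V(s')|\le\tfrac12|\langle X',DX'\rangle|+\frac{\|DX'\|_F^2}{2\varepsilon}\lesssim_\varepsilon|s-s'|+\frac{|s-s'|^2}n.
$$

Consider the set of $g$ where (4.8) holds and $V_M$ is at most its median, and the corresponding set where $V_M$ is at least its median. Both have probability at least $1/3$. Apply Lemma 5.3(i) to them with $r=n^{3/5}$. Then $V_M$ is within $\varepsilon^{-C}n^{3/5}$ of its median outside an event of probability at most $6\exp(-n^{6/5}/4)$. There are at most $n^n$ perfect matchings, so w.h.p.

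$$
\max_M|V_M-\mathbb EV_M|\le\varepsilon n.\tag{4.18}
$$

#### 4.1.4. Proof of S4

*Admissible triples.* Let $C_0$ be a large absolute constant. Call a triple $(G,M,W)$ *admissible* if $W\succeq0$, $Wu=0$, and there is a symmetric matrix $N$, supported on the pairs outside $G\cup M$, such that

$$
\sum_{i,j}N_{ij}^4\le C_0\kappa^{12},\qquad\|\lambda uu^T+W-dI-yA_M-N\|_F^2\le C_0\varepsilon\kappa^6n.
$$

Admissibility is preserved by relabelling the vertices. By (4.6), it implies $\|N\|_F+\|W\|_F\lesssim\kappa^3\sqrt n$.

For each $M$, the random graph belongs to an admissible triple with probability at least $0.99$. To see this, put $\Pi=I-uu^T$ and $W=\Pi\hat X_+\Pi$, and let $N$ be the restriction of $\hat X$ to the pairs outside $G\cup M$. We have

$$
\|\hat X-\lambda uu^T-W\|_F\le3|\hat Xu-\lambda u|+\|\hat X_-\|_F.
$$

The second moment of the right side is $O(\varepsilon^2n)$, by (4.4), (4.6) and (4.16). The matrix $\hat X-dI-yA_M-N$ has three parts.

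- The diagonal and $M$ contribute $\lesssim_\varepsilon1$ to its expected squared norm, by (4.16).
- The hard edges contribute $O(\varepsilon^2n)$, by (4.4) and (4.6).
- The cross pairs with $0<g_e<\varepsilon^2$ contribute $O(\varepsilon\kappa^6n)$, by (4.17) and Cauchy–Schwarz.

The claim follows from these estimates, (4.17) and Markov's inequality.

Suppose that $(G,M,W)$ and $(G',M',W')$ are admissible, and that $G$ and $G'$ have at most $\rho n^2$ common non-edges. Hölder's inequality gives

$$
|\langle N,N'\rangle|\lesssim\sqrt\rho\,\kappa^6n,\qquad|\langle A_M,N'\rangle|+|\langle N,A_{M'}\rangle|\lesssim\kappa^3n^{3/4}.
$$

Pair the two decompositions, and note that $\sqrt\varepsilon\kappa^6=\kappa^{-94}$. With $\Delta=nd^2-\lambda^2$, we get

$$
\langle W,W'\rangle=\Delta+2|M\cap M'|\,y^2+O\big((\kappa^{-94}+\kappa^6\sqrt\rho)\,n\big).\tag{4.19}
$$

*Popular triples.* Put $K=\kappa^{24}$ and $B(W)=(W-KI)_+$. For an admissible triple, $B(W)$ has rank $O(\kappa^{-42}n)$ and Frobenius norm at most $n$. By rounding a factorization, such matrices can be partitioned into at most $\exp(\kappa^{-41}n^2)$ cells of Frobenius diameter at most one.

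For a cell $\mathcal C$, let $\mathcal A(M,\mathcal C)$ be the family of graphs $G$ that belong to an admissible triple $(G,M,W)$ with $B(W)\in\mathcal C$. Call such a triple *popular* if

$$
\mathbb P(\mathcal A(M,\mathcal C))\ge\exp(-\kappa^{-40}n^2).
$$

For fixed $M$, the families that violate this inequality have total probability $o(1)$. Hence, with probability at least $0.96$, both $G$ and $\bar G$ belong to popular triples with matching $M$.

The complete graph splits into $n-1$ perfect matchings. By averaging, there are a graph $G$ and $k\ge n/2$ disjoint matchings $M_i$ with popular triples $(G,M_i,W_i)$ and $(\bar G,M_i,\tilde W_i)$. From (4.19) with $\rho=0$,

$$
\langle W_i,\tilde W_j\rangle=\Delta+ny^2\mathbf 1_{i=j}+O(\kappa^{-94}n).\tag{4.20}
$$

The left side is nonnegative, so taking $i\ne j$ gives $\Delta\ge-C\kappa^{-94}n$. Combining this with (4.7) and $\bar\theta\ge1$, we obtain $d^2\ge1/10$ and

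$$
|\Delta|\lesssim\kappa^{-94}n,\qquad\bar\theta=1+O(\kappa^{-94}).\tag{4.21}
$$

It remains to find $i$ with $\langle W_i,\tilde W_i\rangle\lesssim\kappa^{-4}n$.

*Eigenvalues below $K$.* Let $W_*$ and $\tilde W_*$ be the averages of the $W_i$ and of the $\tilde W_i$, and put $\eta=\kappa^{-47}$. By (4.20) and (4.21), $\langle W_*,\tilde W_*\rangle\lesssim\eta^2n$. Let $P$ be the spectral projection of $W_*$ onto $(\eta,\infty)$, and let $Q=I-P$. Then $\operatorname{tr}(QW_*)\le\eta n$. Since $P\preceq W_*/\eta$, also $\operatorname{tr}(P\tilde W_*)\lesssim\eta n$. Hence some index $i$, which we now drop from the notation, satisfies

$$
\operatorname{tr}(QW)+\operatorname{tr}(P\tilde W)\lesssim\eta n.
$$

Write $B=B(W)$, $\tilde B=B(\tilde W)$ and $W_0=W-B$. Then $0\preceq W_0\preceq W$ and $\|W_0\|\le K$. Inserting $P+Q$ between $W_0^{1/2}$ and $\tilde W^{1/2}$ gives

$$
\begin{aligned}
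\langle W_0,\tilde W\rangle&\le2\langle W_0,P\tilde WP\rangle+2\langle QW_0Q,\tilde W\rangle\\
&\le2K\operatorname{tr}(P\tilde W)+2\sqrt{K\operatorname{tr}(QW)}\,\|\tilde W\|_F\lesssim\kappa^{-8}n.
\end{aligned}
$$

Exchanging the roles of the two matrices gives the same bound for $\langle W,\tilde W-\tilde B\rangle$. Consequently,

$$
\langle W,\tilde W\rangle\le\langle B,\tilde B\rangle+C\kappa^{-8}n.\tag{4.22}
$$

*Eigenvalues above $K$.* Let $\mathcal C$ and $\tilde{\mathcal C}$ be the cells of $B$ and $\tilde B$. Let $\pi$ be a permutation with $\pi M\cap M=\emptyset$, identified with its matrix. Apply Lemma 5.1 with constant weights to the families

$$
\mathcal A(M,\mathcal C)\qquad\text{and}\qquad\{\overline{\pi G_2}:\ G_2\in\mathcal A(M,\tilde{\mathcal C})\}.
$$

By popularity, we obtain admissible triples $(G_1,M,W^{(1)})$ and $(G_2,M,W^{(2)})$, with $B(W^{(1)})\in\mathcal C$ and $B(W^{(2)})\in\tilde{\mathcal C}$, such that $G_1$ and $\pi G_2$ have $O(\kappa^{-20}n^2)$ common non-edges. By (4.19) and (4.21),

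$$
\langle W^{(1)},\pi W^{(2)}\pi^T\rangle\lesssim\kappa^{-4}n.
$$

We have $0\preceq B(W^{(j)})\preceq W^{(j)}$, and the cells have diameter at most one. Therefore

$$
\|B^{1/2}\pi\tilde B^{1/2}\|_F^2=\langle B,\pi\tilde B\pi^T\rangle\lesssim\kappa^{-4}n+\kappa^3\sqrt n\lesssim\kappa^{-4}n.\tag{4.23}
$$

Label the vertices so that $M$ joins $(j,1)$ to $(j,2)$ for $j\in\mathbb Z_{n/2}$. Let $\pi_{p,q}$ send $(j,1)$ to $(j+p,1)$ and $(j,2)$ to $(j+q,2)$. Then $\pi_{p,q}M\cap M=\emptyset$ whenever $p\ne q$, and as matrices

$$
I=\pi_{0,2}+\pi_{1,0}-\pi_{1,2}.
$$

The triangle inequality and (4.23) give $\langle B,\tilde B\rangle=\|B^{1/2}\tilde B^{1/2}\|_F^2\lesssim\kappa^{-4}n$. Together with (4.20)–(4.22), this proves $|y|\lesssim\kappa^{-2}$.

#### 4.1.5. Completion of the proof

The first assertion of the proposition is contained in (4.21). By S4 and (4.5), $\mathbb EV_M\le n\bar\theta^2/2+C\varepsilon\kappa n$. By (4.18) and Lemma 2.2, w.h.p.

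$$
V_M\le\tfrac12n\theta^2+C\varepsilon\kappa n\qquad\text{for all }M.
$$

Comparing with (4.2) and using $\theta\ge1/3$, we get $\sigma\langle A_M,X\rangle\lesssim\varepsilon\kappa n/t=n/\kappa^2$. Taking both values of $\sigma$ completes the proof. ∎

### 4.2. The proof of Theorem 2.1

For each graph choose one primal optimizer $X=X(G)$, taking one that violates the conclusion if there is any. It suffices to prove the theorem for this choice.

#### 4.2.1. Off-diagonal entries

Let $n$ be even, let $G$ be tame, and suppose that the conclusion of Proposition 4.1 holds. Assume that $k\le n/4$ disjoint pairs satisfy $\sigma X_e>1/\kappa$. Complete them to a perfect matching uniformly at random. The expected sum of $|X_e|$ over the added pairs is $O(n^{-1}\sum_{i,j}|X_{ij}|)=O(\|X\|_F)$. Hence

$$
2k/\kappa\lesssim n/\kappa^2+\sqrt{\ell^3n},
$$

and so $k\lesssim n/\kappa$. Take a maximal disjoint family of such pairs for each sign, and let $T_0$ be the set of their endpoints. Then

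$$
|T_0|\lesssim n/\kappa,\qquad|X_{ij}|\le1/\kappa\quad\text{for distinct }i,j\notin T_0.\tag{4.24}
$$

If $n$ is odd, delete the last vertex. The entries of the remaining submatrix sum to $n\vartheta-2\vartheta X_{nn}+X_{nn}$, which is at least $n(\vartheta-2)$ by (2.2). Thus the deletion lowers $\vartheta$ by at most two, and the submatrix satisfies (4.1) for the smaller graph. The same argument gives (4.24) after we add the last vertex to $T_0$. It also follows that $\bar\theta=1+O(\kappa^{-94})$ for odd $n$.

From now on we consider only tame graphs that satisfy (4.24) and $|\theta-1|\le1/\kappa$. These conditions hold w.h.p. We fix a set $T_0$ for each such graph.

#### 4.2.2. The diagonal outside $T_0$

Label a graph by its set $T_0$ and the integers $\lfloor n^2X_{vv}\rfloor$, $v\in[n]$. There are at most $\exp(Cn\log n)$ labels. So w.h.p. the class $\mathcal A$ of graphs with the same label as $G$ has probability at least $e^{-\ell n}$.

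Apply Lemma 5.1 to $\mathcal A$ and the family of complements of its members. Give a member of $\mathcal A$ and its complement the weights $X_e^2\mathbf 1_{e\cap T_0=\emptyset}$, whose norm is at most $\sqrt{\ell^3n}/\kappa$. We obtain two members of $\mathcal A$ whose optimizers $X',X''$ satisfy

$$
\sum_{e\cap T_0=\emptyset}|X'_eX''_e|\lesssim\ell^2n/\kappa,
$$

because only common non-edges contribute to this sum.

Use (2.3) with $a$ equal to the indicator of $[n]\setminus T_0$. For $S=n^{-1}\sum_{v\notin T_0}X'_{vv}X''_{vv}$ it gives $(1-2/\kappa)S^2\le S+C\ell^2/\kappa$. Hence $S\le1+C\ell^2/\kappa$. The diagonal entries of $X'$ and $X''$ are within $n^{-2}$ of those of $X$, so

$$
\sum_{v\notin T_0}X_{vv}^2\le n+C\ell^2n/\kappa.
$$

On the other hand, Lemma 2.2 gives $\sum_{v\notin T_0}X_{vv}\ge n-Cn\sqrt{\ell/\kappa}$. Expanding the square, we find

$$
\sum_{v\notin T_0}(X_{vv}-1)^2\lesssim n\sqrt{\ell/\kappa}=n\ell^{-99.5}.\tag{4.25}
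$$

We restrict to graphs satisfying (4.25), and define

$$
T=T(G)=T_0\cup\{v:|X_{vv}-1|>1/2\}.
$$

Then $|T|\le n\ell^{-99}$.

#### 4.2.3. The diagonal inside $T$

We show that w.h.p.

$$
\sum_{v\in T}X_{vv}^2\le n\ell^{-6}.\tag{4.26}
$$

If this fails, there is a dyadic number $K\in[1,n]$ such that the set $L=\{v\in T:K\le X_{vv}<2K\}$ and its size $k$ satisfy

$$
n\ell^{-7}\le kK^2\le\ell^2n.
$$

Since $k\le n\ell^{-99}$, we have $K\ge\ell^{46}$. Label the graph by one such pair $(K,L)$. We claim that each label has probability less than $e^{-\ell k}$. There are $O(n^k\log n)$ labels with $|L|=k$, so the claim implies (4.26).

Suppose that the class $\mathcal A$ of a label has probability at least $e^{-\ell k}$. For a member of $\mathcal A$, put weight $X_e^2$ on each pair with one endpoint outside $T$ and the other either outside $T$ or in $L$. Put weight zero on all other pairs. Each weight is at most $3K$, because $X_{ij}^2\le X_{ii}X_{jj}$. The weight vector therefore has norm at most $\sqrt{3K\ell^3n}$.

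Apply Lemma 5.1 to $\mathcal A$ and its family of complements, as before. It gives $G',G''\in\mathcal A$, with optimizers $X',X''$, such that for $\Lambda=[n]\setminus(T(G')\cup T(G''))$,

$$
\sum_{e\subset\Lambda\cup L,\ e\not\subset L}|X'_eX''_e|\lesssim\sqrt{\ell k}\sqrt{K\ell^3n}\le\frac{\ell^3n}{\sqrt K}\le n\ell^{-20}.
$$

By (4.25), the definition of $L$ and Lemma 2.2, we also have

$$
\frac1n\sum_{v\in\Lambda}X'_{vv}X''_{vv}=1+O(\ell^{-49}),\qquad\frac1n\sum_{v\in L}X'_{vv}X''_{vv}\ge\ell^{-7},\qquad\langle X'_L,X''_L\rangle\le\ell^3n.
$$

In (2.3), take $a_v=1$ on $\Lambda$, $a_v=\ell^{-11}$ on $L$, and $a_v=0$ elsewhere. The left side is at least $1+\ell^{-18}$. The right side is at most $1+\ell^{-19}+C\ell^{-20}$. This contradiction proves the claim, and hence (4.26).

The first assertion of the theorem follows from (4.24), and the third from (4.25) and (4.26). For the second, (2.4) gives $\|X_T\|_F^2\le2n\ell^{-5}$. Therefore

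$$
\sum_{i\in T}\sum_jX_{ij}^2=\Big\langle\sum_{i\in T}z_iz_i^T,\sum_jz_jz_j^T\Big\rangle\le\|X_T\|_F\|X\|_F\le2n/\ell.\qquad∎
$$

### 4.3. The proof of Theorem 2.2

Let $\mathcal G$ be the family of tame graphs that satisfy the conclusion of Theorem 2.1. For each $G\in\mathcal G$, choose optimizers $X,U$ and a set $T$ as in that theorem. Define

$$
w_e(G)=\begin{cases}|X_e|,&e\cap T\ne\emptyset,\\ \sqrt\kappa\,X_e^2,&e\cap T=\emptyset,\end{cases}\qquad w'_e(G)=U_e^2/\sqrt\kappa.
$$

Since $|U_e|\le1$, we have $|X_e(G)U_e(G')|\le w_e(G)+w'_e(G')$ for all $G,G'\in\mathcal G$. By Theorem 2.1 and Lemma 2.2,

$$
|w|^2\le2n/\ell+\ell^3n/\kappa\lesssim n/\ell,\qquad|w'|^2\le2\ell n/\kappa\le n/\ell.
$$

Let $\mathcal A,\mathcal B\subset\mathcal G$ have probability at least $e^{-H}$. Lemma 5.1 and (2.1) give $G\in\mathcal A$ and $G'\in\mathcal B$ with

$$
\vartheta(G)-\vartheta(G')\lesssim n^{-1/2}\sqrt{Hn/\ell}=\sqrt{H/\ell}.
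$$

Let $m$ be a median of $\vartheta$. By Lemma 5.2, for every $H\ge2$,

$$
\mathbb P\big(|\vartheta-m|>C\sqrt{H/\ell}\big)\le2e^{-H}+C\exp(-\ell^{1/3}).
$$

Since $1\le\vartheta\le n$, integration gives $\mathbb E(\vartheta-m)^2\lesssim1/\ell$. In particular, $\operatorname{Var}\vartheta\lesssim1/\ell$ and $|\mathbb E\vartheta-m|\lesssim\ell^{-1/2}$. Taking $H=\ell^{1/4}$ proves both assertions with $c=b/5$. ∎

## 5. Some auxiliary lemmas

The first lemma is a form of Marton's coupling inequality [15]; see also [4, Chapter 8]. We include a proof of the two-sided version that we use.

**Lemma 5.1.** *Let $\mathcal A,\mathcal B\subset\{0,1\}^q$ have uniform measure at least $e^{-H}$. Let $w:\mathcal A\to\mathbb R_+^q$ and $w':\mathcal B\to\mathbb R_+^q$ satisfy $|w|,|w'|\le L$. Then there are $\xi\in\mathcal A$ and $\xi'\in\mathcal B$ with*

$$
\sum_{e:\,\xi_e\ne\xi'_e}\big(w_e(\xi)+w'_e(\xi')\big)\le6L\sqrt H.
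$$

*Proof.* Generate uniform points $\xi\in\mathcal A$ and $\xi'\in\mathcal B$ one coordinate at a time. Let $p_e$ and $p'_e$ be the conditional probabilities that coordinate $e$ equals one, given the earlier coordinates of the respective point. Using independent uniform variables $\zeta_e\in[0,1]$, set $\xi_e=\mathbf 1_{\zeta_e\le p_e}$ and $\xi'_e=\mathbf 1_{\zeta_e\le p'_e}$.

Put $r_e=\mathbb P(\xi_e\ne\xi'_e\mid\zeta_{<e},\xi_e)$. With the convention $0/0=0$,

$$
\mathbb E[r_e^2\mid\zeta_{<e}]=\frac{(p_e-p'_e)_+^2}{p_e}+\frac{(p'_e-p_e)_+^2}{1-p_e}\le8\big[(p_e-\tfrac12)^2+(p'_e-\tfrac12)^2\big].
$$

To check the inequality, assume by symmetry that $p_e>p'_e$. The left side is at most $4(p_e-p'_e)^2$ if $p_e\ge1/4$, and at most $p_e\le4(p_e-\frac12)^2$ otherwise.

Pinsker's inequality and the chain rule for relative entropy now give $\sum_e\mathbb Er_e^2\le8H$. The later coordinates of $\xi$ depend only on $\xi_{\le e}$ and $\zeta_{>e}$, so $\mathbb P(\xi_e\ne\xi'_e\mid\xi)=\mathbb E[r_e\mid\xi_{\le e}]$. By Jensen's inequality and Cauchy–Schwarz,

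$$
\mathbb E\sum_e\mathbf 1_{\xi_e\ne\xi'_e}\,w_e(\xi)\le L\sqrt{8H}.
$$

The construction is symmetric, so the same bound holds for $w'$. Some outcome is at most the sum of these two bounds. ∎

**Lemma 5.2.** *Let $f$ be a random variable with median $m$, let $\mathbb P(\mathcal G)\ge5/6$, and let $H\ge2$. Suppose that any $\mathcal A,\mathcal B\subset\mathcal G$ of probability at least $e^{-H}$ contain points $\xi\in\mathcal A$ and $\xi'\in\mathcal B$ with $f(\xi)-f(\xi')\le r$. Then*

$$
\mathbb P(|f-m|>r)\le2e^{-H}+\mathbb P(\mathcal G^c).
$$

*Proof.* The set $\mathcal B=\mathcal G\cap\{f\le m\}$ has probability at least $1/3$. Hence $\mathcal A=\mathcal G\cap\{f>m+r\}$ has probability less than $e^{-H}$. The lower tail is treated in the same way. ∎

**Lemma 5.3.** *Let $g$ be a standard Gaussian vector, and let $F$ be smooth with bounded first and second derivatives.*

1. *(i) For every Borel set $\mathcal A$, we have $\mathbb P(g\in\mathcal A)\,\mathbb P(\operatorname{dist}(g,\mathcal A)\ge r)\le e^{-r^2/4}$.*
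2. *(ii) We have $\operatorname{Var}F\le\mathbb E|\nabla F|^2$.*
3. *(iii) We have $\mathbb EF^4\lesssim(\mathbb EF^2)^2+(\mathbb E|\nabla F|^4)^{1/2}(\mathbb E\|\nabla^2F\|^4)^{1/2}$.*

*Proof.* Parts (i) and (ii) are standard [13]. Part (iii) follows from the computation behind the second order Poincaré inequalities of [5, 16]. We may assume $\mathbb EF=0$. Let $P_\tau$ be the Ornstein–Uhlenbeck semigroup, and put

$$
S=\int_0^\infty e^{-\tau}\langle\nabla F,P_\tau\nabla F\rangle\,d\tau.
$$

The Gaussian covariance identity gives $\mathbb ES=\mathbb EF^2$ and $\mathbb EF^4=3\mathbb E[F^2S]$. By Cauchy–Schwarz, $\mathbb EF^4\le9(\mathbb EF^2)^2+9\operatorname{Var}S$. Now apply (ii) to $S$, using that $\nabla P_\tau=e^{-\tau}P_\tau\nabla$ and that $P_\tau$ is a contraction on $L^4$. ∎

**Lemma 5.4.** *For a smooth function $\psi$ and symmetric matrices $X,Y_1,Y_2,Y_3$,*

$$
\big|\nabla^3\operatorname{tr}\psi(X)[Y_1,Y_2,Y_3]\big|\le\sup|\psi'''|\;\|Y_1\|_F\|Y_2\|_F\|Y_3\|_F.
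$$

*Proof.* Work in an eigenbasis of $X$, with eigenvalues $\lambda_i$. By the Daleckii–Krein formula (see [3]), the derivative equals

$$
\sum_{i,j,k}(\psi')^{[2]}(\lambda_i,\lambda_j,\lambda_k)\,(Y_1)_{ij}\big[(Y_2)_{jk}(Y_3)_{ki}+(Y_3)_{jk}(Y_2)_{ki}\big].
$$

The second divided difference $(\psi')^{[2]}$ is bounded by $\frac12\sup|\psi'''|$. The claim follows from Cauchy–Schwarz. ∎
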